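\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\extr}{\mathsf{Ext}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}

\title{Invertible Extractors and the Capacity of the Binary Adversarial Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary adversarial wiretap channel, an intruder reads a fraction
$\rho$ of a codeword and then, using what he has read, flips a fraction
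$p$ of its bits. The message must remain both secret and decodable.
The best known achievable rate is $1-h(p)-\rho$. It comes from random
coding and does not meet the known upper bound. We determine the secrecy
capacity for all $0<p<1/2$ and $0<\rho\le 1-h(p)$, which covers every
case where a positive rate was known, and for a further range of $\rho$.
The capacity equals that of the memoryless channel with random flips and
random reads, and it is strictly larger than $1-h(p)-\rho$.

We attain the capacity with explicit codes that have polynomial-time
encoding and decoding and any prescribed inverse polynomial error. The
intruder may read adaptively and may know the message. The encoder places
short noisy codewords on the preimages of a random-walk extractor whose
seed is never sent. If short lists are allowed and efficiency is not
required, the same formula gives the capacity for all $\rho$.
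\end{abstract}

\section{Introduction} \label{sec:intro}

\IEEEPARstart{A}{lice} has a message for Bob, and the two share no key.
An intruder with unlimited computing power has access to the medium
between them. He can inspect some of the bits in transit, and he can
corrupt some of them. This happens, for example, when a file is spread
over many memory cells and an attacker can probe a limited number of
cells and induce faults in a limited number of others. The two abilities
reinforce each other, since what he reads tells him where a fault will do
most harm.

When the intruder only reads, this is the wiretap~II problem of Ozarow and
Wyner~\cite{OW}. Active intruders were considered by Aggarwal, Lai,
Calderbank and Poor~\cite{ALCP}. The following form of the problem, the
\emph{adversarial wiretap channel}, is due to P.~Wang and
Safavi-Naini~\cite{WS}; we state it for bits.

\begin{quote}
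A randomized encoder maps a message to $X\in\zo^n$. The intruder reads
$\rho n$ coordinates of his choice. He then picks a vector $e$ of weight
at most $pn$, and the decoder receives $X+e$. What is the largest rate at
which the decoder recovers the message while the intruder learns
essentially nothing about it?
\end{quote}

Over large alphabets the answer is $1-\rho-p$, and it is attained by
efficient codes~\cite{WS}. For bits, C.~Wang~\cite{Wang} showed by random
coding that the rate
\begin{equation} \label{eqn:old}
1-h(p)-\rho
\end{equation}
is achievable, where $h$ is the binary entropy function. This builds on
the work of Dey, Jaggi and Langberg on myopic jammers~\cite{DJL}. She also
obtained an upper bound by letting the intruder read and flip at random.
With $x*p:=x(1-p)+p(1-x)$, that bound is
\begin{equation} \label{eqn:C}
C(\rho,p):=\max_{0\le x\le 1/2}\bigl\{1-h(x*p)-\rho\,(1-h(x))\bigr\}.
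\end{equation}
The choice $x=0$ gives \eqref{eqn:old}, and it is never the maximizer when
$\rho>0$ and $0<p<1/2$. For instance, at $\rho=0.5$ and $p=0.1$ the two
bounds are about $0.031$ and $0.059$.

Ruzomberka et al.~\cite{RNBLP} later reached \eqref{eqn:old} with random
codes described by $O(n^2)$ bits. To our knowledge, \eqref{eqn:old} has
remained the best published lower bound, and the published codes that
attain it have no efficient decoder.

The parameter $x$ in \eqref{eqn:C} is the rate of noise that Alice adds on
purpose, as in the scheme of Csisz\'ar and K\"orner~\cite{CK}. Against an
active intruder such noise carries two risks. If he can aim his flips away
from hers, Bob faces a fraction $x+p$ of errors rather than $x*p$.
Moreover, Bob must now accept words that are only weakly correlated with
a codeword, which makes a false codeword cheaper to plant.

\subsection{Overview of our Results}

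We show that both risks can be overcome, so that the upper bound is the
true answer.

\begin{thm} \label{thm:main}
Let $0<p<1/2$ and $0<\rho\le 1-h(p)$. The secrecy capacity of the binary
adversarial wiretap channel is $C(\rho,p)$, and $C(\rho,p)>1-h(p)-\rho$.
For all constants $\eps,t>0$ and all large $n$ there is an explicit
protocol of block length $n$, rate at least $C(\rho,p)-\eps$ and error at
most $n^{-t}$, with polynomial-time encoding and decoding. It is secure
against intruders who read adaptively.
\end{thm}

For every $p$ the conclusion continues to hold on an interval of values of
$\rho$ beyond $1-h(p)$, where no positive rate was known. The capacity is
zero for $\rho\ge(1-2p)^2$. Just below this threshold there is a range in
which we determine the capacity only for list decoding; see
Section~\ref{sec:ext}.

Our encoder resembles that of Cheraghchi, Didier and
Shokrollahi~\cite{CDS}. They regard the choices of an intruder as defining
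a weak random source, pick an extractor for that source, and encode by
running the extractor backwards. They also show that a random-walk
extractor becomes invertible if the walk is taken on a consistently
labeled expander from a variable starting vertex. Their own treatment of
active intruders adds a worst-case error-correcting code, and so it does
not use the intruder's ignorance of the codeword.

We adapt their invertible walk to the \emph{positions} of the codeword. The set of
positions that the intruder reads is a weak source on $[n]$, and so is the
set that he flips. An extractor with a short random seed spreads each of
these sources evenly over its outputs. The encoder inverts the extractor
and writes one short codeword on each preimage. Every short codeword then
suffers about its fair share of reads and flips.

Two things have to be shown about the seed. It must stay hidden from the
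intruder, which holds because his view of every short codeword is almost
uniform. It must also be identified by Bob, who tries all seeds. For this
we make the preimages for different seeds nearly disjoint, so that a wrong
seed sees an almost uniform string and is rejected.

Section~\ref{sec:model} gives the model and the upper bound.
Section~\ref{sec:short} constructs the short codes and deals with the two
risks above. Section~\ref{sec:walk} constructs the invertible extractor,
and Section~\ref{sec:protocol} combines the two. The origins of the other
techniques we use are recorded in Appendix~\ref{app:related}.

\section{Preliminaries and Basic Facts} \label{sec:prelim}

\subsection{Notation}

Logarithms are binary, $[n]:=\{1,\dots,n\}$, and $|e|$ is the Hamming
weight of $e$. We write $u_S$ for the restriction of a string $u$ to a set
$S$ of coordinates. The \emph{correlation} of two strings on $S$ is
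\[
\ip{u}{v}_S:=\sum_{i\in S}(-1)^{u_i+v_i},
\]
and the subscript is dropped when $S$ contains all coordinates. Two
distributions are \emph{$\delta$-close} if their total variation distance
is at most $\delta$.

For $y\in[-1,1]$ let
\begin{equation} \label{eqn:phi}
\phi(y):=1-h\Bigl(\frac{1-y}{2}\Bigr)
=\frac{1}{\ln 2}\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)}.
\end{equation}
Thus $\phi'(y)=\artanh(y)/\ln 2$, and $\phi(y)/y^2$ is increasing on
$(0,1]$. Throughout, $0<p<1/2$ and $0<\rho<1$, and we put
\[
\theta:=1-2p,\qquad g(s):=\phi(\theta s)-\rho\,\phi(s).
\]
Substituting $s=1-2x$ in \eqref{eqn:C} gives
$C(\rho,p)=\max_{s\in[0,1]}g(s)$.

\subsection{Probability Distributions}

Besides Hoeffding's inequality, we use three standard facts.

\begin{enumerate}
\item[(F1)] For $y\in[0,1]$, a sum of $j$ independent uniform signs is at
least $yj$ with probability at most $2^{-j\phi(y)}$.
\item[(F2)] (Bernstein.) Let $\Xi$ be a sum of independent variables with
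values in $[0,\beta]$, and suppose $\Exp\,\Xi\le1$. For $0<\delta\le1$,
\[ \Pr[|\Xi-\Exp\,\Xi|>\delta]\le2\exp(-\delta^2/(3\beta)). \]
\item[(F3)] If two distributions satisfy $P(\lambda)\ge(1-\delta)Q(\lambda)$
for every outcome $\lambda$, then they are $\delta$-close.
\end{enumerate}

We also use that the values of a uniformly random polynomial of degree
less than $q$ over a finite field are uniform and $q$-wise independent.

\section{The Formal Model} \label{sec:model}

\begin{defn} \label{def:model}
A \emph{$(\rho,p)$-intruder} is a randomized procedure of unbounded
complexity. It reads at most $\rho n$ coordinates of a string
$X\in\zo^n$, each chosen in the light of the earlier answers, and outputs
$e\in\zo^n$ with $|e|\le pn$. Its \emph{view} consists of its coins and
the answers.

A \emph{$(\rho,p)$-protocol} with error $\delta$ is a randomized encoder
$E\colon\zo^k\to\zo^n$ and a decoder $D\colon\zo^n\to\zo^k\cup\{\bot\}$
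such that the following hold for every $(\rho,p)$-intruder.
\begin{enumerate}
\item[(a)] (Reliability) For every message $m$, if $X=E(m)$ then
$\Pr[D(X+e)\ne m]\le\delta$.
\item[(b)] (Secrecy) For all messages $m,m'$, the views of $E(m)$ and
$E(m')$ are $\delta$-close.
\end{enumerate}
The \emph{rate} is $k/n$. The \emph{secrecy capacity} is the supremum of
the rates achievable with error tending to zero as $n\to\infty$.
\end{defn}

Since (a) is required for all intruders and all messages, the intruder may
in effect know $m$. By continuity of conditional entropy, (b) implies that
the mutual information between the message and the view is
$O(\delta n+h(\delta))$ for every message distribution. Error $n^{-2}$
therefore gives semantic secrecy in the mutual-information sense as well.
A family of protocols is \emph{explicit} if a deterministic algorithm
constructs it in time $\poly(n)$.

The next proposition describes $g$. It is proved in
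Appendix~\ref{app:technical}.

\begin{prop} \label{prop:shape}
If $\rho\ge\theta^2$, then $g$ is concave on $[-1,1]$ and $C(\rho,p)=0$.
If $\rho<\theta^2$, there is $s^*\in(0,1)$ such that $g'>0$ on $(0,s^*)$,
$g'<0$ on $(s^*,1)$, and $g$ is concave on $[s^*,1]$. In particular
$C(\rho,p)=g(s^*)>\max\{g(0),g(1)\}$.
\end{prop}

The upper bound is the one in~\cite{Wang}. We derive it here for all
$\rho$; compare the computation in~\cite{OU}.

\begin{lem} \label{lem:converse}
The secrecy capacity is at most $C(\rho,p)$. This remains true if the
intruder reads non-adaptively, and if the decoder may output a list of
bounded size.
\end{lem}

\begin{proof}
Fix $\rho'\in(0,\rho)$ and $p'\in(0,p)$. Let the intruder read each bit
with probability $\rho'$ and flip each bit with probability $p'$, all
independently. He exceeds his budgets with probability $o(1)$. Hence the
protocol works over the memoryless channel $X\to(Y,Z)$ in which $Y$ is $X$
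flipped with probability $p'$, and $Z$ is $X$ erased with probability
$1-\rho'$. For a uniform message $W$ we get $H(W|Y^n)=o(n)$ and
$I(W;Z^n)=o(n)$.

By the converse of Csisz\'ar and K\"orner~\cite{CK}, these two conditions
bound the rate by the maximum of $I(U;Y)-I(U;Z)$ over Markov chains
$U-X-(Y,Z)$. Define $g$ and $s^*$ using $(\rho',p')$, and let
$V:=\Exp[(-1)^X\mid U]$. Then
\[
I(U;Y)-I(U;Z)=\Exp\,g(V)-g(\Exp V).
\]
If $g$ is concave, this is at most $0$. Otherwise let $\hat g$ equal
$g(s^*)$ on $[-s^*,s^*]$ and equal $g$ elsewhere. By
Proposition~\ref{prop:shape}, $\hat g$ is concave and
$g\le\hat g\le g+g(s^*)$. So the expression is at most
$\hat g(\Exp V)-g(\Exp V)\le g(s^*)$. Finally let $(\rho',p')$ tend to
$(\rho,p)$ and use the continuity of $C$.
\end{proof}

Our codes need one condition on the amount of added noise. It says that
the intruder cannot make a false codeword as correlated with the received
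word as the true one is.

\begin{defn} \label{def:adm}
For $s\in(0,1)$, put $c:=\theta s$ and
\[
\Psi(u,v):=\min\{u,\;c\sqrt{u}+2v\}.
\]
We call $s$ \emph{admissible} for $(\rho,p)$ if $\Psi(\rho,p)<c$.
\end{defn}

\begin{prop} \label{prop:adm}
If $0<\rho\le1-h(p)$, then $\rho<\theta^2$ and $s^*$ is admissible.
\end{prop}

This too is proved in Appendix~\ref{app:technical}.

\section{Short Codes with Added Noise} \label{sec:short}

In this section we construct codes of length $b$ in time $2^{O(b)}$. They
will be used with $b=O(\log n)$.

Take $\rho$ and $p$ rational, fix a dyadic rational $s\in(0,1)$ with
$g(s)>0$, and let $x:=(1-s)/2$ and $c:=\theta s$. For a small rational
$\xi>0$ set $\tau:=c-3\xi$, and choose rationals $R_0,R_1$ with
\begin{align*}
2\xi&\le R_0-(\rho+2\xi)\phi(s)\le3\xi,\\
\xi&\le\phi(\tau)-R_1\le2\xi .
\end{align*}
As $\xi\to0$ we have $R_1-R_0\to g(s)$. We assume that $\xi$ is small
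enough that $\tau>0$ and $R_1>R_0$.

Let $k_0:=\lceil R_0b\rceil$ and $k_1:=\lfloor R_1b\rfloor-k_0$. The code
is given by a table
\[
F\colon\zo^{k_1}\times\zo^{k_0}\to\zo^b,
\]
which has at most $2^{(\phi(\tau)-\xi)b}$ entries. To encode $w$, pick $r$
uniformly, pick $N\in\zo^b$ with independent bits equal to $1$ with
probability $x$, and output
\[
E_0(w):=F(w,r)+N .
\]
The \emph{list} of a word $y$ is
\[
\cL(y):=\{w:\ \ip{y}{F(w,r)}\ge\tau b\text{ for some }r\}.
\]

Let $S\subseteq[b]$, $z\in\zo^S$ and $e\in\zo^b$. We call $(S,z,e)$
\emph{safe} if $\ip{z+e_S}{u}_S\le(\tau-\xi)b$ for every entry $u$ of $F$.
In a safe situation, the positions that were read do not suffice to put
anything on the list.

\begin{lem} \label{lem:short}
There is a constant $\gamma\in(0,\xi/2]$ such that, for all large $b$ and
with $\eta:=2^{-\gamma b}$, a table with the following properties can be
found in time $2^{O(b)}$. In (a)--(c), $w,z,e$ are arbitrary,
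$X:=E_0(w)$, and $|S|\le(\rho+2\xi)b$.
\begin{enumerate}
\item[(a)] $\Pr[X_S=z]\ge(1-\eta)2^{-|S|}$.
\item[(b)] If $|e|\le(p+\xi)b$, then
\[ \Pr[X_S=z,\ w\in\cL(X+e)]\ge(1-2\eta)2^{-|S|}. \]
\item[(c)] If $|e|\le(p+\xi)b$ and $(S,z,e)$ is safe, then
\[ \Pr[X_S=z,\ \cL(X+e)=\{w\}]\ge(1-3\eta)2^{-|S|}. \]
\item[(d)] If $(S,z,e)$ is safe, with $S$ of any size, and $X$ is uniform
subject to $X_S=z$, then $\Pr[\cL(X+e)\ne\emptyset]\le\eta$.
\item[(e)] $|\cL(y)|\le\lceil2/\xi\rceil$ for every $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Pick a rational $\xi'>0$ with $\xi'\log\frac{1-x}{x}\le\xi$. Call
$\nu\in\zo^S$ \emph{typical} if $|\nu|\ge x|S|-\xi'b$. A typical $\nu$
satisfies
\begin{equation} \label{eqn:typ}
\Pr[N_S=\nu]\le2^{-h(x)|S|+\xi b}.
\end{equation}
By Hoeffding's inequality, $N_S$ is atypical with probability at most
$e^{-2\xi'^2b}$. Fix a rational $\kappa>0$ such that $\beta:=2^{-\kappa b}$
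is at least each of $2^{-\xi b}$, $e^{-\xi^2b/2}$ and $e^{-2\xi'^2b}$. Put
$\gamma:=\kappa/10$.

\emph{The quantities to be controlled.} Fix $(w,S,z,e)$ with
$|S|\le(\rho+2\xi)b$. Write $U:=F(w,r)$ and $X:=U+N$. For an event $\cE$
determined by $(U,N)$, let
\[
\mu(\cE):=2^{|S|}\Pr_{r,N}[X_S=z,\ N_S\text{ typical},\ \cE],
\]
and let $\mu(\mathrm{all})$ denote the value for the sure event. For
$u\in\zo^b$, let $\cE_u$ be the event that
\[
\ip{z+e_S}{u}_S\le(\tau-\xi)b\quad\text{and}\quad\ip{X+e}{u}\ge\tau b .
\]
Define
\begin{align*}
\Xi_1&:=1-\mu(\mathrm{all}),\\
\Xi_2&:=\mu\bigl(\ip{X+e}{U}<\tau b\bigr)
   \quad\text{(for $|e|\le(p+\xi)b$ only)},\\
\Xi_3&:=\sum_{w'\ne w}\sum_{r'}\mu(\cE_{F(w',r')}).
\end{align*}
For $S$ of any size, let $\mu_0$ be the uniform distribution of $X$
subject to $X_S=z$, and define
\[
\Xi_4:=\sum_{w',r'}\mu_0(\cE_{F(w',r')}).
\]
If all these quantities are at most $\eta$ in absolute value, then (a)--(d)
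hold. Indeed, the probabilities in (a), (b) and (c), multiplied by
$2^{|S|}$, are at least $1-\Xi_1$, $1-\Xi_1-\Xi_2$ and
$1-\Xi_1-\Xi_2-\Xi_3$ respectively. The probability in (d) is at most
$\Xi_4$.

\emph{A fully random table.} Suppose first that the entries of $F$ are
uniform and independent. Say that an event is \emph{overwhelming} if it
fails with probability at most $\exp(-2^{\Omega(b)})$.

For fixed $\cE$, the quantity $\mu(\cE)$ is a sum of independent terms, one
for each $r$. By \eqref{eqn:typ}, each term is at most
\[
2^{|S|-k_0}\,2^{-h(x)|S|+\xi b}\le2^{\phi(s)|S|-R_0b+\xi b}\le\beta .
\]
When $U$ is uniform, $X$ is uniform and independent of $N$. Hence
$\Exp_F\,\mu(\cE)$ is the probability that $N_S$ is typical and $\cE$
holds, when $X\sim\mu_0$ and $N$ is drawn independently. This gives three
estimates.
\begin{itemize}
\item $0\le\Exp\,\Xi_1\le\beta$.
\item $\Exp\,\Xi_2\le\beta$. Here $\ip{X+e}{U}=\sum_i(-1)^{N_i+e_i}$ has
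mean $s(b-2|e|)\ge(c-2\xi)b$, and Hoeffding's inequality applies.
\item For every $v\in\zo^b$, the quantity
$\mu(\ip{X}{v}_{[b]\setminus S}\ge\xi b)$ has expectation at most
$e^{-\xi^2b/2}\le\beta$.
\end{itemize}
Apply (F2) with $\delta=\beta^{1/3}$, and take a union bound over $v$.
With overwhelming probability, $|\Xi_1|$, $\Xi_2$ and all the quantities in
the third item are at most $2\beta^{1/3}$.

Condition on entries $F(w,\cdot)$ for which this holds. They determine
$\mu$, and $\mu(\mathrm{all})\le2$. When $X_S=z$, the event $\cE_u$ forces
$\ip{X}{u+e}_{[b]\setminus S}\ge\xi b$. So $\Xi_3$ is now a sum of
independent terms, each at most $2\beta^{1/3}$. By (F1), each term has
expectation at most $2\cdot2^{-\phi(\tau)b}$, so that
$\Exp\,\Xi_3\le2\cdot2^{-\xi b}\le2\beta$. Applying (F2) with
$\delta=\beta^{1/9}$ shows that $\Xi_3\le3\beta^{1/9}$ with overwhelming
probability. The same argument applies to $\Xi_4$, whose terms are at most
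$\beta$ with no conditioning.

Each of our quantities $\Xi$ satisfies $|\Xi|\le2^{2b}$ for every table.
Therefore, for every even constant $q$ and all large $b$,
\begin{equation} \label{eqn:moment}
\Exp\,\Xi^q\le2\,(3\beta^{1/9})^q .
\end{equation}

\emph{Finding a table.} Each $\Xi$ is a sum of terms that depend on at
most two entries of $F$. So \eqref{eqn:moment} remains true if the entries
are only $2q$-wise independent. Fix an even $q\ge450/\kappa$, and let $F$
be given by a random polynomial of degree less than $2q$ over $\F_{2^b}$,
evaluated at distinct points. By Markov's inequality,
\[
\Pr[|\Xi|>\eta]\le2\cdot3^q\beta^{q/90}=O(2^{-5b}).
\]
There are at most $4\cdot2^b\cdot3^b\cdot2^b$ quantities, so (a)--(d) hold
with probability $1-o(1)$.

For (e), let $L:=\lceil2/\xi\rceil\le2q$. By (F1), the probability that
some $y$ has correlation at least $\tau b$ with $L$ entries is at most
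$2^b(2^{-\xi b})^L\le2^{-b}$.

Finally, there are $2^{2qb}$ polynomials, and for each of them all the
conditions can be checked exactly in time $2^{O(b)}$.
\end{proof}

Part (b) removes the first risk mentioned in the introduction. Whatever
the intruder has seen, his flips are almost uncorrelated with Alice's
noise. To remove the second risk, we show that unsafe situations are rare.

Let an intruder act on a uniformly random string, reading $z$ on the set
$S$. Let $B$ be an ordered set of $b$ coordinates, which we identify with
$[b]$. Call the transcript \emph{calm on $B$} if every entry $u$ of $F$
satisfies
\[
\ip{z}{u}_{S\cap B}\le\tau\sqrt{b\,|S\cap B|}.
\]

\begin{lem} \label{lem:calm}
For large $b$, the transcript fails to be calm on $B$ with probability at
most $\eta$. If it is calm on $B$ and
\[
\Psi\bigl(|S\cap B|/b,\ |e_B|/b\bigr)\le\tau-\xi,
\]
then the restriction of $(S,z,e)$ to $B$ is safe.
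\end{lem}

\begin{proof}
Fix $u$. The signs $(-1)^{z_i+u_i}$ at the successive positions read in $B$
are independent and uniform, however those positions are chosen. Extend
the sequence to length $b$ with fresh signs. For $j\in[b]$ put
$y:=\tau\sqrt{b/j}\ge\tau$. If $y>1$, the first $j$ signs cannot sum to more
than $yj$. Otherwise (F1) bounds the probability that they do by
$2^{-j\phi(y)}$, and
\[
j\phi(y)\ge jy^2\phi(\tau)/\tau^2=b\,\phi(\tau).
\]
A union bound over $j$ and $u$ gives $b\,2^{-\xi b}\le\eta$.

For the second claim, the correlation of $z+e$ with $u$ on $S\cap B$ is at
most $|S\cap B|$. It is also at most $\tau\sqrt{b|S\cap B|}+2|e_B|$. Since
$\tau\le c$, it is at most $b\,\Psi(|S\cap B|/b,|e_B|/b)$.
\end{proof}

\section{An Invertible Extractor Based on Random Walks} \label{sec:walk}

One cannot simply write short codewords side by side, since the intruder
would spend his budgets on a few of them. In this section we construct a
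small family of partitions of $[n]$ that prevents this.

\subsection{Preliminaries on Expander Graphs}

For every perfect square $M$, the Margulis--Gabber--Galil graph is an
explicit $8$-regular graph on a set $V$ of $M$ vertices. Its nontrivial
normalized eigenvalues are at most $\lambda_0:=5\sqrt2/8<1$ in absolute
value~\cite[Sec.~8]{HLW}. Its edges are given by eight permutations of
$V$. In the terminology of~\cite{CDS} it is consistently labeled, so a walk
can be retraced from its endpoint and its labels.

\begin{thm}[\cite{Healy}] \label{thm:healy}
Let $v_1,\dots,v_\ell$ be a random walk with uniform $v_1$ on a regular
graph whose nontrivial normalized eigenvalues are at most $\lambda_0$ in
absolute value. Let $f_1,\dots,f_\ell$ map the vertices to $[0,1]$. Then
$\sum_jf_j(v_j)$ deviates from its mean by $\delta\ell$ or more with
probability at most $2\exp(-\delta^2(1-\lambda_0)\ell/4)$.
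\end{thm}

\subsection{The Construction and Analysis}

\begin{thm} \label{thm:extr}
For every $\xi\in(0,1)$ there are constants $A$ and $\gamma'>0$ with the
following property. Let $a\ge\max\{8,4/\xi^2\}$ be an integer constant, let
$\ell$ be large, and let $M$ be a perfect square. Put $b:=a\ell$ and
$n:=bMA$. Then in time $\poly(n,2^b)$ one can construct a map
\[
\extr\colon[n]\times\cK\to[MA],\qquad|\cK|=2^{4\ell},
\]
together with its inverse, such that:
\begin{enumerate}
\item[(a)] (Inversion) For each seed $K\in\cK$, every output has exactly
$b$ preimages. We call these preimage sets the \emph{$K$-blocks}.
\item[(b)] (Extraction) For every $T\subseteq[n]$, with probability at
least $1-n2^{-\gamma'\ell}$ over $K$, every $K$-block $B$ satisfies
$|T\cap B|\le(|T|/n+\xi)b$.
\item[(c)] (Separation) If $K\ne K'$, then a $K$-block and a $K'$-block
have at most $\xi b$ common elements.
\end{enumerate}
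\end{thm}

Part (b) says that, for most seeds, $\extr$ maps the uniform distribution
on a dense set to a nearly uniform distribution.

\begin{proof}
Let $\Gamma:=\F_2^{\lceil4/\xi\rceil}$ and $A:=|\Gamma|$. A seed is a pair
$K=(\omega,\omega')\in[8]^\ell\times[2^\ell]$.

\emph{Shift vectors.} We first assign a vector $d^K\in\Gamma^b$ to each
seed so that, for a constant $L$:
\begin{enumerate}
\item[(i)] for $K\ne K'$ and $\alpha\in\Gamma$, at most $\xi b$ indices $i$
have $d^K_i-d^{K'}_i=\alpha$;
\item[(ii)] for every $\omega$ and $T'\subseteq[b]\times\Gamma$, fewer than
$L$ values of $\omega'$ satisfy
\[ |\{i:(i,d^{(\omega,\omega')}_i)\in T'\}|>|T'|/A+\xi b/2. \]
\end{enumerate}
Choose the vectors uniformly and $L$-wise independently, where $L\ge2$.
Then (i) fails with probability at most
\[
2^{8\ell}\cdot A\cdot2^b\cdot A^{-\xi b}\le A\,2^{-2b}.
\]
By Hoeffding's inequality, a single $\omega'$ satisfies the inequality in
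(ii) with probability at most $e^{-\xi^2b/2}$. Since
$2^\ell\le e^{\xi^2b/4}$, property (ii) fails with probability at most
\[
8^\ell\,2^{Ab}\bigl(2^\ell e^{-\xi^2b/2}\bigr)^L\le2^{(A+1)b}e^{-\xi^2bL/4}.
\]
This is $o(1)$ for a large enough constant $L=L(\xi)$. The vectors can be
taken to be the values of a polynomial of degree less than $L$ over the
field of size $A^b$. So a good choice is found and verified in time
$2^{O(b)}$.

\emph{The map.} Identify $[n]$ with $[b]\times V\times\Gamma$, and put
$j(i):=\lceil i/a\rceil\in[\ell]$. Let $\pi_j$ be the permutation of $V$
obtained by following the labels $\omega_1,\dots,\omega_j$. Define
\[
\extr((i,v,\alpha),K):=\bigl(\pi_{j(i)}^{-1}(v),\ \alpha-d^K_i\bigr).
\]
The preimage of $(v,\alpha)$ is
\[
B_K(v,\alpha)=\{(i,\ \pi_{j(i)}(v),\ \alpha+d^K_i):i\in[b]\},
\]
which we order by $i$. This proves (a). A common element of
$B_K(v,\alpha)$ and $B_{K'}(v',\alpha')$ with first coordinate $i$ has
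$d^K_i-d^{K'}_i=\alpha'-\alpha$. So (c) follows from (i).

\emph{Extraction.} Let $f_j(v)$ be the density of $T$ among the $aA$
positions $(i,v,\alpha)$ with $j(i)=j$. The average of $f_j(v)$ over $j$
and $v$ is $|T|/n$. For uniform $v$ and $\omega$, the sequence
$\pi_1(v),\dots,\pi_\ell(v)$ is a random walk with uniform start. Put
$\gamma':=\xi^2(1-\lambda_0)/16$. Apply Theorem~\ref{thm:healy} with
$\delta=\xi/2$ and sum over $v$. With probability at least
$1-2Me^{-\gamma'\ell}$ over $\omega$,
\[
\frac1\ell\sum_jf_j(\pi_j(v))\le\frac{|T|}{n}+\frac\xi2
\quad\text{for all }v\in V.
\]
Fix such an $\omega$. For an output $(v,\alpha)$ let
\[
T':=\{(i,\alpha'):(i,\pi_{j(i)}(v),\alpha+\alpha')\in T\}.
\]
Then $|T'|/A\le(|T|/n+\xi/2)b$. By (ii), fewer than $L$ values of $\omega'$
give $|T\cap B_K(v,\alpha)|>(|T|/n+\xi)b$. The total failure probability is
thus at most $2Me^{-\gamma'\ell}+MAL2^{-\ell}$, which is at most
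$n2^{-\gamma'\ell}$ for large $\ell$.
\end{proof}

\section{Asymptotically Optimal Protocols} \label{sec:protocol}

We can now prove the general form of our result.

\begin{thm} \label{thm:general}
Let $s$ be admissible for $(\rho,p)$, with $g(s)>0$. For all constants
$\eps,t>0$ and all large $n$, there is an explicit $(\rho,p)$-protocol of
block length $n$, rate at least $g(s)-\eps$ and error at most $n^{-t}$,
whose encoder and decoder run in time $\poly(n)$.
\end{thm}

\begin{proof}
\emph{Parameters.} Admissibility is an open condition and $g(s)$ is
continuous in $(s,\rho,p)$. So, at an arbitrarily small cost in rate, we
may take $s$ dyadic and replace $\rho,p$ by slightly larger rationals.
Choose $\xi$ so small that $R_1-R_0\ge g(s)-\eps/2$ and
\begin{equation} \label{eqn:slack}
\Psi(\rho+\xi,p+\xi)\le c-4\xi=\tau-\xi .
\end{equation}
Lemma~\ref{lem:short} now determines $\gamma$. Take an integer
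$a\ge\max\{8,4/\xi^2,8/\gamma\}$, and take $\ell:=\lceil C_0\log n\rceil$
for a constant $C_0$ to be fixed later. With $b:=a\ell$ and
$\eta:=2^{-\gamma b}$, we have
\begin{equation} \label{eqn:keys}
|\cK|=2^{4b/a}\le\eta^{-1/2}.
\end{equation}
We may assume that $n=bMA$ with $M$ a perfect square. Otherwise we use the
largest such length below $n$, which is $n-o(n)$, and pad with zeros that
the decoder ignores. The enlargement of $\rho$ and $p$ absorbs the change
in the intruder's relative budgets.

\emph{The protocol.} The message consists of $MA$ strings of $k_1$ bits,
one for each output of $\extr$.

The encoder picks $K\in\cK$ uniformly. It encodes each string
independently by $E_0$, and writes the result on the corresponding
$K$-block. We write $w_B$ for the string encoded on the block $B$.

Given $Y$, the decoder tries every $K'\in\cK$. It \emph{accepts} $K'$ if
$\cL(Y_B)$ is a singleton for every $K'$-block $B$. If exactly one seed is
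accepted, it outputs the message formed by these singletons. Otherwise it
outputs $\bot$.

The rate is $k_1/b\ge g(s)-\eps$ for large $n$. Since $b=O(\log n)$, the
construction, the encoder and the decoder all take polynomial time.

\emph{Transcripts.} Fix the message and the intruder's coins. The intruder
is then a decision tree, and we may assume that he never reads a position
twice. A leaf $\lambda=(S,z)$ is reached exactly when $X_S=z$, and it
determines $e$. In the \emph{ideal experiment}, $X$ is uniform and
independent of $K$. There the leaf $\lambda$ has probability $2^{-|S|}$.

Call the pair $(K,\lambda)$ \emph{balanced} if every $K$-block $B$ has
\[
|S\cap B|\le(\rho+\xi)b\quad\text{and}\quad|e_B|\le(p+\xi)b .
\]
Apply Theorem~\ref{thm:extr}(b) to $S$ and to the support of $e$. For each
fixed $\lambda$, at most a fraction $\zeta:=2n2^{-\gamma'\ell}$ of the
seeds give a pair that is not balanced.

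Given $K$, the blocks are encoded independently. So by
Lemma~\ref{lem:short}(a), if $S$ has at most $(\rho+2\xi)b$ elements in
each $K$-block, then for every $z$
\begin{equation} \label{eqn:pointwise}
\Pr[X_S=z\mid K]\ge(1-\eta)^{n/b}2^{-|S|}\ge(1-n\eta)2^{-|S|}.
\end{equation}

\emph{Secrecy.} Average \eqref{eqn:pointwise} over the seeds that are
balanced for $\lambda$. This shows that every leaf has probability at least
$(1-\zeta-n\eta)2^{-|S|}$. By (F3), the transcript is
$(\zeta+n\eta)$-close to the ideal one, which does not depend on the
message. Averaging over the coins, the views of any two messages are
$2(\zeta+n\eta)$-close.

\emph{The true seed is accepted.} Call $(K,\lambda)$ \emph{good} if it is
balanced and $\lambda$ is calm on every $K$-block. By
Lemma~\ref{lem:calm}, the pair is good with probability at least
$1-\zeta-n\eta$ in the ideal experiment.

Let $(K,\lambda)$ be good. Since $\Psi$ is nondecreasing in both arguments,
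\eqref{eqn:slack} and Lemma~\ref{lem:calm} show that the restriction of
$(S,z,e)$ to each $K$-block is safe. Lemma~\ref{lem:short}(c) and the
independence of the blocks give
\begin{multline*}
\Pr\bigl[X_S=z,\ \cL(X_B+e_B)=\{w_B\}\text{ for all }B\mid K\bigr]\\
\ge(1-3n\eta)2^{-|S|}.
\end{multline*}
Now sum over the good pairs. Let $\mathcal G$ be the event, in the real
experiment, that $(K,\lambda)$ is good and $K$ is accepted with the correct
message. We obtain
\[
\Pr[\mathcal G]\ge(1-3n\eta)(1-\zeta-n\eta)\ge1-\zeta-4n\eta .
\]

\emph{Wrong seeds are rejected.} Fix the true seed $K$ and a seed
$K'\ne K$. The function $\Psi$ is concave and nondecreasing. So for every
leaf $\lambda$, Jensen's inequality gives a $K'$-block $B'=B'(\lambda)$ with
\begin{equation} \label{eqn:light}
\Psi\bigl(|S\cap B'|/b,\ |e_{B'}|/b\bigr)\le\Psi(\rho,p)\le\tau-\xi .
\end{equation}

Consider the following decision tree. It simulates the intruder, but
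aborts just before any read that would make more than $(\rho+\xi)b$ reads
in one $K$-block. If the simulation ends at a leaf $\lambda$ without
aborting, the tree reads the rest of $B'(\lambda)$. Let $\mathcal F_{K'}$ be
the event that it does not abort and $\cL(X_{B'}+e_{B'})\ne\emptyset$. This
event is determined by the transcript of the new tree.

In the ideal experiment, $\lambda$ is calm on all $K'$-blocks except with
probability $n\eta$. When it is, \eqref{eqn:light} and
Lemma~\ref{lem:calm} show that the restriction to $B'$ is safe. Given
$\lambda$, the unread bits of $B'$ are uniform, so
Lemma~\ref{lem:short}(d) applies. Hence $\mathcal F_{K'}$ has ideal
probability at most $(n+1)\eta$.

By Theorem~\ref{thm:extr}(c), the new tree reads at most $(\rho+2\xi)b$
positions in each $K$-block. So \eqref{eqn:pointwise} holds at \emph{all}
of its leaves, including those where it aborts. By (F3), its real and ideal
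transcripts are $n\eta$-close. Therefore
$\Pr[\mathcal F_{K'}\mid K]\le3n\eta$ in the real experiment.

If $\mathcal G$ holds, none of these trees aborts. If in addition no
$\mathcal F_{K'}$ occurs, then every wrong seed has a block with an empty
list, and the decoder is correct. By \eqref{eqn:keys}, the decoding error
is at most
\[
\zeta+4n\eta+3n\eta\,|\cK|\le\zeta+4n\eta+3n\sqrt\eta .
\]
Both $\zeta$ and $\eta$ are at most $2n\cdot2^{-\Omega(\ell)}$, with
constants that do not depend on $C_0$. Taking $C_0$ large makes the
decoding error and the secrecy error at most $n^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:adm}, $s^*$ exists and is admissible.
Theorem~\ref{thm:general} gives protocols of rate approaching
$g(s^*)=C(\rho,p)$, and Lemma~\ref{lem:converse} shows that no higher rate
is possible. The strict inequality is $g(s^*)>g(1)$, from
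Proposition~\ref{prop:shape}.
\end{proof}

\section{Further Applications and Extensions} \label{sec:ext}

\subsection{Intruders Who Read More}

The proof of Theorem~\ref{thm:main} used the bound on $\rho$ only to show
that $s^*$ exists and is admissible. The point $s^*$ is a unique maximizer,
so it varies continuously with $\rho$. Admissibility is an open condition.
This gives the following.

\begin{coro} \label{coro:beyond}
The conclusions of Theorem~\ref{thm:main} hold whenever $\rho<(1-2p)^2$ and
$s^*$ is admissible. For every $p\in(0,1/2)$ this includes an interval of
values $\rho>1-h(p)$, and on that interval the capacity is positive.
\end{coro}

For example, let $p=1/4$, so that $1-h(p)\approx0.189$ and $(1-2p)^2=0.25$.
For $\rho\le0.234$ one checks that $g'(0.47)>0$. Hence
$\theta s^*>0.235>\rho$, and the capacity is $C(\rho,1/4)$ for all such
$\rho$.

\subsection{Exponentially Small Error and List Decoding}

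If running time is not a concern, the short code can be used by itself.

\begin{thm} \label{thm:list}
Let $\rho<(1-2p)^2$ and $\eps>0$. For all large $n$ there is a protocol of
rate at least $C(\rho,p)-\eps$ and error $2^{-\Omega(n)}$ whose decoder
outputs a list of bounded size, reliability meaning that the list contains
the message. If $s^*$ is admissible, the list can be taken to have size
one. Consequently, the secrecy capacity with bounded lists is $C(\rho,p)$
for all $0<\rho<1$ and $0<p<1/2$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:short} with $b=n$, with $s$ close to $s^*$, and with
$\rho,p$ rounded up slightly. That lemma does not assume admissibility.
Secrecy follows from (a) and (F3). Summing (b) over the intruder's leaves
shows that the list contains the message with probability at least
$1-2\eta$, and (e) bounds its size.

If $s^*$ is admissible, choose $\xi$ to satisfy \eqref{eqn:slack}. By
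Lemma~\ref{lem:calm}, the safe leaves have ideal probability at least
$1-\eta$. Summing (c) over them shows that the list is exactly the message
with probability at least $1-4\eta$.

The last claim follows from Lemma~\ref{lem:converse}, together with
$C(\rho,p)=0$ for $\rho\ge(1-2p)^2$.
\end{proof}

\subsection{What Remains Open}

When $\rho<(1-2p)^2$ and $s^*$ is not admissible, we show only that the
capacity for unique decoding lies between the supremum of $g(s)$ over
admissible $s$ and $C(\rho,p)$. By Proposition~\ref{prop:adm} this case is
confined to $1-h(p)<\rho<(1-2p)^2$. We do not know whether the ability to
plant false codewords actually lowers the capacity there.

Also, the error of our polynomial-time protocols is inverse polynomial,
and the exponent of the running time depends on $t$ and $\eps$. We do not
obtain negligible error and polynomial time together.

\appendix

\subsection{Review of Related Models and Techniques} \label{app:related}

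If the flips are random and only the reads are adversarial, the problem is
the wiretap~II channel with a noisy main channel. Its capacity was found by
Goldfeld, Cuff and Permuter~\cite{GCP}. Their soft-covering argument, with
its doubly exponential concentration, is the source of our treatment of
$\Xi_1$. Explicit extractor-based schemes for adversarial readers appear
in~\cite{CDS,LCGSW,HMW}. In none of these does the reliability guarantee
exploit a limited view of the codeword to correct bit flips at the rates
considered here.

The idea that a jammer with a limited view is nearly oblivious is due to
Dey, Jaggi and Langberg~\cite{DJL} and was used by C.~Wang~\cite{Wang}. Our
bound on $\Xi_3$ is in the spirit of these works and of
Langberg~\cite{Langberg}. In Wang's codes the transmitted word is itself
decoded, and this restricts the rate to \eqref{eqn:old}. In ours, Bob never
recovers the added noise. Limited independence was used for this channel
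in~\cite{RNBLP}.

Dispersing errors by a secret permutation goes back to
Lipton~\cite{Lipton}. Guruswami and Smith~\cite{GS} removed the need for a
shared key against oblivious and computationally simple channels.
Rejecting a wrong key because the channel cannot push a random string
close to a codeword is the \emph{evasiveness} idea of Shaltiel and
Silbak~\cite{SS}.

The link between extractors and samplers is due to
Zuckerman~\cite{Zuckerman}, and the invertible walk of~\cite{CDS} modifies
an extractor of Kamp and Zuckerman~\cite{KZ}. Handling adaptive queries by
pointwise bounds on transcripts is a standard
method~\cite{DSS,Patarin}.

\subsection{Some Technical Details} \label{app:technical}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
The function $g$ is even, $g(0)=g'(0)=0$, and
\begin{align*}
g'(s)\ln2&=\theta\artanh(\theta s)-\rho\artanh(s),\\
g''(s)\ln2&=\frac{\theta^2-\rho-\theta^2(1-\rho)s^2}{(1-\theta^2s^2)(1-s^2)} .
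\end{align*}
If $\rho\ge\theta^2$, then $g''\le0$, so $g$ is concave and its maximum is
$g(0)=0$.

Otherwise there is $s_1\in(0,1)$ such that $g''>0$ on $[0,s_1)$ and $g''<0$
on $(s_1,1)$. So $g'$ first increases from $0$ and then decreases. It tends
to $-\infty$ as $s\to1$, because $\theta<1$ and $\rho>0$. Hence it has a
unique zero $s^*$ in $(0,1)$, and $s^*>s_1$. All the claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
We have $\rho\le1-h(p)=\phi(\theta)<\theta^2$, by \eqref{eqn:phi}.

We first show that $s^*\ge0.8$. Since $\artanh(0.8)=\ln3$,
\begin{align*}
g'(0.8)\ln2&\ge\theta\artanh(0.8\,\theta)-\phi(\theta)\ln3
=\sum_{j\ge1}a_j\theta^{2j},\\
\text{where}\quad a_j&:=\frac{2j\,(0.8)^{2j-1}-\log3}{2j(2j-1)} .
\end{align*}
The numbers $2j(0.8)^{2j-1}$ for $j=1,\dots,5$ are about $1.600$, $2.048$,
$1.966$, $1.678$ and $1.342$, and they decrease from $j=2$ on. As
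$\log3\approx1.585$, we have $a_j>0$ for $j\le4$ and $a_j<0$ for $j\ge5$.
Setting $\theta=1$ in the series gives $\sum_ja_j=0$. Therefore
\[
\sum_ja_j\theta^{2j}\ge\theta^8\sum_ja_j=0 .
\]
So $g'(0.8)\ge0$, and $s^*\ge0.8$ by Proposition~\ref{prop:shape}. Thus
$c=\theta s^*\ge0.8\,\theta$. We now consider two cases, using
$0.2863<h(0.05)<0.2865$.

\begin{enumerate}
\item $p\ge0.05$. Then $\theta\le0.9$. Since $\phi(y)/y$ is increasing and
$\phi(0.9)/0.9<0.8$, we get $\rho\le\phi(\theta)<0.8\,\theta\le c$.
\item $p<0.05$. Then $c\ge0.72$. By concavity of $h$ we have
$h(p)\ge5.72\,p$. Also $1-\sqrt\rho\ge(1-\rho)/2\ge h(p)/2$. Hence
\[ c\,(1-\sqrt\rho)\ge0.36\cdot5.72\,p>2p, \]
that is, $c\sqrt\rho+2p<c$.
\end{enumerate}
In both cases $\Psi(\rho,p)<c$.
\end{proof}

\end{document}
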